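\documentclass[fleqn]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\square$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\CR}{\mathcal{CR}}
\newcommand{\PR}{\mathcal{PR}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf A pathwise form of the random Conley theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

The random Conley theorem expresses the complement of the random chain recurrent set as the union of the sets $B(A)-A$ over all random local attractors $A$. Both sides are defined by quantifying over random variables. We show that both can be recovered from a single realization of the system, observed at integer times, by using sets of times of positive upper density. Almost every realization has only countably many attractors and satisfies a Conley theorem of its own, and its chain recurrent set is the random one. The decomposition is achieved by a sequence of random attractors that depend only on the past, with basins that depend only on the future. Over an ergodic base there are only countably many random local attractors altogether. The results hold for random semiflows on random compact sets, over any probability space. As an application, the chain recurrent set of a projectivized linear system is exactly the union of its Oseledets spaces.

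\section{Introduction and main result}

A basic question about a dynamical system is which part of its phase space carries recurrent motion. For a flow $\varphi$ on a compact metric space $X$, Conley \cite{Con} called a point chain recurrent if it can be joined to itself by arbitrarily long orbit segments separated by arbitrarily small jumps. He proved that the set of these points satisfies
\[
X-\CR(\varphi)=\bigcup[B(A)-A],
\]
where $A$ runs over the attractors and $B(A)$ is the basin of $A$. He also observed that there are only countably many attractors. Versions for maps, semiflows and noncompact spaces are due to Franks \cite{Fra} and Hurley \cite{Hu}.

For a random dynamical system (RDS) on a compact metric space, Liu \cite{Liu1} obtained the formula
\begin{equation}\label{liu}
X-\CR_\varphi(\omega)=\bigcup[B(A)(\omega)-A(\omega)]\quad\text{almost surely},
\end{equation}
the union being over all random local attractors. In \cite{Liu2} he extended it to Polish spaces and, for a separable metric base, selected a countable subfamily of attractors and built a complete Lyapunov function. Random semiflows and their restrictions to random compact sets are treated in \cite{Liu3}. Chen and Duan \cite{CD} removed an absorbing condition in the noncompact case. In all these results, both sides of (\ref{liu}) are defined through random tolerances, random points and random neighbourhoods. The definitions cannot be applied to one realization, and they leave open whether the outcome changes when the probability space is enlarged.

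The obvious definitions for one realization fail. Consider $\varphi(t,\omega)x=x+ct+W_t(\omega)$ on $[-\infty,\infty]$, where $W$ is a Wiener process. If $c>0$, then $+\infty$ is an attractor. Yet a chain that may make jumps of a fixed small size at all times can wait for a large excursion of $W$ and travel from $+\infty$ to $-\infty$. If $c=0$, then $+\infty$ is not an attractor. Yet there is an infinite sequence of times between which a neighbourhood of $+\infty$ is mapped well inside itself. We shall see that the right requirement lies between ``all times'' and ``infinitely many times'': it is positive upper density.

Throughout, $\T=\Z$ or $\R$, and $\varphi$ is a continuous RDS, not necessarily invertible, on a Polish space $Y$. The base $(\Omega,\F,\PP,(\theta_t)_{t\in\T})$ is arbitrary. We fix a totally bounded metric $d\le1$ for the topology of $Y$; one exists because $Y$ embeds in the Hilbert cube. The phase space is a nonempty forward invariant random compact set $X(\omega)\subset Y$. The setting of \cite{Liu1} is the case where $X(\omega)\equiv Y$ and $\varphi$ is invertible. When $\omega$ is understood, we write
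\[
X_t=X(\theta_t\omega),\qquad \varphi_{s,t}=\varphi(t-s,\theta_s\omega)|_{X_s}:X_s\to X_t\quad(s\le t).
\]
For $D\subset Y$, we write $\varphi_{s,t}D$ for $\varphi_{s,t}(D\cap X_s)$, and $D^\eps$ for the open $\eps$-neighbourhood of $D$. A subset $S$ of $\Z_+=\{0,1,\dots\}$ or of $\Z_-=-\Z_+$ is called {\em frequent} if
\[
\limsup_{N\to\infty}|S\cap[-N,N]|/N>0.
\]
For $S\subset\Z$ put $S^\pm=S\cap\Z_\pm$. The next two definitions use only the sequence of maps $\varphi_{n,n+1}$ belonging to one $\omega$.

\begin{definition}\rm
A {\em trap} is a triple $\tau=(K,\eps,S)$, with $K\subset Y$ closed, $\eps>0$ and $S\subset\Z$, such that $\varphi_{m,n}K^\eps\subset K$ for all $m<n$ in $S$. When $S^-$, respectively $S^+$, is infinite, put
\[
A_\tau=\bigcap_{m\in S^-}\varphi_{m,0}K,\qquad B_\tau=\bigcup_{n\in S^+}\varphi_{0,n}^{-1}K.
\]
We call $A_\tau$ a {\em pathwise attractor} if $S^-$ is frequent, and $B_\tau$ a {\em pathwise basin} if $S^+$ is frequent.
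\end{definition}

\begin{definition}\rm
An {\em $(S,\eps)$-chain} is a sequence $y_k\in X_k$, $m\le k\le n$, such that for $m<k\le n$
\[
y_k=\varphi_{k-1,k}y_{k-1}\ \text{ if }k\notin S,\qquad d(y_k,\varphi_{k-1,k}y_{k-1})<\eps\ \text{ if }k\in S.
\]
A {\em history} of $x\in X_0$ is a backward orbit $\underline x=(x_n)_{n\le0}$, with $x_n\in X_n$ and $x_0=x$.

The set $J^+(x)$ consists of those $y\in X_0$ such that, for every frequent $S\subset\Z_+$ and every $\eps>0$, some $(S,\eps)$-chain leads from $x$ at time $0$ to $\varphi_{0,n}y$ at a time $n\ge0$.

The set $J^-(\underline x)$ consists of those $y\in X_0$ such that, for every frequent $S\subset\Z_-$ and every $\eps>0$, some $(S,\eps)$-chain leads from $x_m$ at a time $m\le0$ to $y$ at time $0$.

The point $x$ is {\em pathwise chain recurrent} if it has a history with $J^-(\underline x)\subset J^+(x)$. The set of these points is denoted by $\PR(\omega)$.
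\end{definition}

In words, $x$ is recurrent if every orbit that could be reached from its past can still be caught from $x$ itself. Let $\F^-$ and $\F^+$ be the $\sigma$-algebras generated by the past and by the future of the system. These and the other random notions are defined in Section 2. Our result is the following.

\begin{theorem}\label{main}{\rm\bf(Pathwise Conley theorem).}
\begin{itemize}
\item[\rm(i)] For almost every $\omega$ there are only countably many pathwise attractors. Each of them, $A$, lies in a smallest pathwise basin $B(A)$. The map $A\mapsto B(A)$ is an inclusion-preserving bijection onto the set of pathwise basins.
\item[\rm(ii)] For almost every $\omega$,
\begin{equation}\label{path}
X(\omega)-\PR(\omega)=\bigcup[B(A)-A],
\end{equation}
where $A$ runs over the pathwise attractors.
\item[\rm(iii)] Every random local attractor is almost surely a pathwise attractor, and its random basin is the basin given by {\rm(i)}. There is a sequence of random local attractors $A^{(n)}$, with basins $B^{(n)}$, such that $A^{(n)}$ is $\F^-$-measurable, $X-B^{(n)}$ is $\F^+$-measurable, and almost surely
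\begin{equation}\label{causal}
X(\omega)-\PR(\omega)=\bigcup_{n}[B^{(n)}(\omega)-A^{(n)}(\omega)].
\end{equation}
\item[\rm(iv)] $\PR(\omega)$ is the random chain recurrent set $\CR_\varphi(\omega)$.
\item[\rm(v)] If $\theta$ is ergodic, then up to almost sure equality there are only countably many random local attractors.
\end{itemize}
\end{theorem}

Parts (iii) and (iv) contain (\ref{liu}). They also show that $\CR_\varphi(\omega)$ is given by a rule which involves neither $\PP$ nor $\F$. In particular it is the same for every model of the noise, and the same for $\varphi$ and for its restriction to integer times.

The main difficulty is that the sets $S$ are arbitrary. There are uncountably many of them, they may be chosen with full knowledge of $\omega$, and one null set has to serve for all.

\section{Preliminaries}

Our conventions on RDS follow Arnold \cite{Ar}. Thus $(t,\omega)\mapsto\theta_t\omega$ is a measurable flow preserving $\PP$. The map $\varphi:\T^+\times\Omega\times Y\to Y$ is measurable, is continuous in $(t,y)$, and satisfies
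\[
\varphi(0,\omega)={\rm id},\qquad\varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\circ\varphi(s,\omega).
\]
We put $d(y,\emptyset)=1$. A family of compact sets $D(\omega)$ is measurable if $d(y,D(\cdot))$ is measurable for every $y$. We assume that $X$ is $\F$-measurable and that $\varphi(t,\omega)X(\omega)\subset X(\theta_t\omega)$ for all $t\ge0$ and all $\omega$. For any random set $U$ we write $U_t=U(\theta_t\omega)$.

Let $\bar\F$ be the completion of $\F$. Unless stated otherwise, measurability refers to $\bar\F$. The $\sigma$-algebra $\F^-$ is generated by the null sets and the variables
\[
d(y,X(\theta_s\omega)),\quad\varphi(t-s,\theta_s\omega)y\qquad(y\in Y,\ s\le t\le0).
\]
The $\sigma$-algebra $\F^+$ is defined in the same way with $0\le s\le t$.

We use two results from \cite[Chapter III]{Cas}, and Kingman's theorem \cite{Kin}.

\begin{proposition}\label{tools}
{\rm(a)} There are countably many $\F$-measurable selections of $X$ whose values are dense in $X(\omega)$ for every $\omega$.

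{\rm(b) (Projection theorem).} If $(\Omega,\mathcal G,\PP)$ is complete and $Y'$ is Polish, then the projection to $\Omega$ of a set in $\mathcal G\otimes\mathcal B(Y')$ belongs to $\mathcal G$.

{\rm(c)} If $\sigma$ preserves a probability measure and the integrable functions $\ell_N\ge0$ satisfy $\ell_{N+M}\le\ell_N+\ell_M\circ\sigma^N$, then $\ell_N/N$ converges almost surely and in $L^1$.
\end{proposition}

By (b), if $D$ and $D'$ have measurable graphs, then the event $\{\varphi_{m,n}D_m\subset D'_n\}$ and the function $d(y,\varphi_{m,n}D_m)$ are measurable. We use such facts without further comment.

The next definition is that of \cite{Liu1}, taken relative to $X(\omega)$.

\begin{definition}\rm
A {\em random pre-attractor} is a family of relatively open, possibly empty, sets $U(\omega)\subset X(\omega)$ with graph in $\bar\F\otimes\mathcal B(Y)$, such that for some random variable $T>0$ and all $\omega$
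\[
\overline{\bigcup_{t\ge T(\omega)}\varphi_{-t,0}U_{-t}}\subset U_0 .
\]
Its {\em random local attractor} and its {\em random basin} are
\[
A(\omega)=\bigcap_{r\ge0}\overline{\bigcup_{t\ge r}\varphi_{-t,0}U_{-t}},\qquad
B(\omega)=\bigcup_{t\ge0}\varphi_{0,t}^{-1}U_t .
\]
\end{definition}

A continuous map on a compact space commutes with closures and with decreasing intersections of closed sets. Hence $\varphi(t,\omega)A(\omega)=A(\theta_t\omega)$ for $t\ge0$.

\begin{definition}\label{rcr}\rm
Let $\eps,T>0$ be random variables. A {\em random $\eps$-$T$-chain} from $(\omega',x')$ to $(\omega,x)$ consists of times $t_0<\dots<t_n=0$, where $n\ge1$ and $\theta_{t_0}\omega=\omega'$, and of points $y_j\in X_{t_j}$ with $y_0=x'$ and $y_n=x$, such that for $1\le j\le n$
\[
t_j-t_{j-1}\ge T(\theta_{t_j}\omega),\qquad d(\varphi_{t_{j-1},t_j}y_{j-1},y_j)<\eps(\theta_{t_j}\omega).
\]
A measurable selection $\xi$ of $X$ is {\em random chain recurrent on} $E\in\bar\F$ if the following holds for all $\eps,T$ and all measurable $F\subset E$: for almost every $\omega\in F$ there is such a chain from $(\omega',\xi(\omega'))$ to $(\omega,\xi(\omega))$ with $\omega'\in F$.

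The {\em random chain recurrent set} $\CR_\varphi$ is the random compact set such that $\xi$ is random chain recurrent on $E$ exactly when $\xi\in\CR_\varphi$ almost everywhere on $E$. Its existence is part of Theorem \ref{main}(iv).
\end{definition}

\begin{remark}\rm
This is the notion of \cite{Liu1} with two points made explicit. The times and the length of a chain may depend on $\omega$, and the chain must start over the set $F$ over which it ends. Once the first is allowed, the second is needed for (\ref{liu}). To see this, take $c>0$ in the example of Section 1, and let $\xi$ equal $-\infty$ and $0$ with probability $1/2$ each. Both values can be reached from the value $-\infty$ in the past, although $0$ lies on a connecting orbit. Only part (iv) of the theorem uses Definition \ref{rcr}, and our proofs do not use (\ref{liu}).
\end{remark}

In the rest of this section $\omega$ is fixed. For each $\eta\in\{1,\frac12,\frac13,\dots\}$ fix a finite cover of $Y$ by closed sets of diameter at most $\eta$. Let $[D]_\eta$ be the union of the members that meet $D$. Then
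\begin{equation}\label{grid}
D\subset[D]_\eta,\qquad([D]_\eta)^\eta\subset D^{2\eta}.
\end{equation}
The pairs $([D]_\eta,\eta)$ will be called {\em test pairs}. There are finitely many for each $\eta$.

The histories form a compact subset of $\prod_{n\le0}X_n$. For a trap $\tau=(K,\eps,S)$ with $S^-$ infinite, let $\HH_\tau$ be the compact set of histories such that $x_m\in K$ for all $m\in S^-$.

\begin{lemma}\label{elem}
Whenever the sets in question are defined, the following hold.

{\rm(a)} $A_\tau$ is the decreasing intersection of the compact sets $\varphi_{m,0}K$, and also of the sets $\varphi_{m,0}K^\eps$, for $m\in S^-$. The set $B_\tau$ is the increasing union of the relatively open sets $\varphi_{0,n}^{-1}K^\eps$, $n\in S^+$. Moreover $A_\tau\subset B_\tau$.

{\rm(b)} A history belongs to $\HH_\tau$ as soon as $x_m\in K^\eps$ for infinitely many $m\in S^-$. Also $A_\tau=\{x_0:\underline x\in\HH_\tau\}$.

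{\rm(c)} $\HH_\tau$, $A_\tau$ and $B_\tau$ do not change if $S^-$ and $S^+$ are replaced by infinite subsets, or if $(K,\eps)$ is replaced by a test pair $([K]_\eta,\eta)$ with $2\eta\le\eps$.
\end{lemma}

\begin{proof}
An orbit that is in $K^\eps$ at one time of $S$ is in $K$ at all later times of $S$. This gives (a) and the first claim of (b). If $x\in A_\tau$, then for each $m\in S^-$ some orbit segment on $[m,0]$ ends at $x$ and lies in $K$ at the times of $S$. A diagonal limit of these segments is a history of $x$ in $\HH_\tau$. The reverse inclusion is clear. Part (c) follows from (a), (b) and (\ref{grid}).
\end{proof}

The next lemma adapts Conley's construction of attractors from reachable sets.

\begin{lemma}\label{J}
$J^+(x)$ is the intersection of the pathwise basins that contain $x$. Likewise, $J^-(\underline x)$ is the intersection of the sets $A_\tau$ over all traps with $S^-$ frequent and $\underline x\in\HH_\tau$.
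\end{lemma}

\begin{proof}
Let $S^+$ be frequent and $x\in B_\tau$, say $\varphi_{0,n}x\in K$ with $n\in S^+$. Put $S'=S\cap[n,\infty)$. An $(S',\eps)$-chain from $x$, continued by a true orbit, lies in $K^\eps$ at every time of $S'$, by induction. Hence $J^+(x)\subset B_\tau$.

Let $S^-$ be frequent, $\underline x\in\HH_\tau$ and $m\in S^-$. Put $S'=S\cap(-\infty,m]$. An $(S',\eps)$-chain that starts on $\underline x$ and ends at time $0$, continued backwards by $\underline x$, lies in $K^\eps$ at every time of $S'$. So it ends in $\varphi_{m,0}K^\eps$. As $m$ is arbitrary, $J^-(\underline x)\subset A_\tau$.

Conversely, let a frequent set $S$ and $\eps>0$ be given, and choose $\eta$ with $2\eta\le\eps$. Let $W_n$ be the set of points reached at time $n$ by $(S,\eps)$-chains, which start from $x$ if $S\subset\Z_+$ and on $\underline x$ if $S\subset\Z_-$. For $n\in S-\{0\}$ put $K_n=[\varphi_{n-1,n}W_{n-1}]_\eta$. By (\ref{grid}),
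\[
\varphi_{n-1,n}W_{n-1}\subset K_n,\qquad K_n^\eta\cap X_n\subset W_n .
\]
Since $K_n$ takes finitely many values, it equals one set $K$ on a frequent subset $S'$ of $S$. For $m<n$ in $S'$ we get $\varphi_{m,n}K^\eta\subset\varphi_{m,n}W_m\subset K$. Thus $\tau=(K,\eta,S')$ is a trap.

In the forward case $x\in B_\tau$, and each $y\in B_\tau$ satisfies $\varphi_{0,n}y\in W_n$ for some $n$. In the backward case $\underline x\in\HH_\tau$ and $A_\tau\subset W_0$. This proves the reverse inclusions.
\end{proof}

\section{Proof of the main result}

We first enlarge the base so that countably many stationary traps account for all frequent ones. This yields (i) and (ii). We then return to the original base by averaging, which yields (iii) and (iv).

The first lemma concerns random graphs. Let $\Xi$ be the compact space of graphs on the vertex set $\Z$, and let $\Sigma=\{0,1\}^{\Z}$ be the space of subsets of $\Z$. Translation by $-1$ on these spaces and their products is denoted by $\sigma$. A {\em clique} is a set of pairwise adjacent vertices. The averaging step in the proof is the one used in Furstenberg's correspondence principle \cite{Fur}.

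\begin{lemma}\label{clique}
Let $p$ be a $\sigma$-invariant probability measure on $\Xi$. There are numbers $\delta_i>0$ and a $\sigma$-invariant probability measure $q$ on $\Xi\times\Sigma^{\mathbb N}$, with marginal $p$, such that for $q$-almost every $(\Gamma,S_1,S_2,\dots)$:

{\rm(a)} each $S_i$ is a clique of $\Gamma$, and it is either empty or has density at least $\delta_i$ in both $\Z_+$ and $\Z_-$;

{\rm(b)} every frequent clique of $\Gamma$ meets some $S_i$ in an infinite set.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of invariant probability measures with marginal $p$ under which all $S_i$ are cliques. It is nonempty, since the $S_i$ may be empty. Put $D=\bigcup_iS_i$ and $M(q)=q\{0\in D\}$. Countably many members of $\mathcal Q$ can be merged into one: make their lists conditionally independent given $\Gamma$, and renumber. Merging a maximizing sequence, we find $q\in\mathcal Q$ at which $M$ is maximal.

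For a finite interval $V$, let $\ell(V)$ be the largest size of a clique contained in $V-D$. This is subadditive. By Proposition \ref{tools}(c), $\ell([1,N])/N$ and $\ell([-N,-1])/N$ converge almost surely and in $L^1(q)$. Their limits $\gamma^+$ and $\gamma^-$ have the same mean $\gamma$. We claim that $\gamma=0$.

Let $C_N$ be the lexicographically first clique of size $\ell([1,N])$ in $[1,N]-D$. Let $q_N$ be the law of $(\Gamma,C_N,S_1,S_2,\dots)$, and let $\bar q$ be a weak limit point of $N^{-1}\sum_{k=1}^N\sigma^k_*q_N$. Denote the new coordinate by $C$. The measure $\bar q$ is invariant, and under it $(\Gamma,S_1,S_2,\dots)$ has law $q$. The condition that $C$ is a clique disjoint from every $S_i$ is closed and invariant, so it holds $\bar q$-almost surely. The event $\{0\in C\}$ is open and closed, so
\[
\bar q\{0\in C\}=\lim_{N\to\infty}\frac1N\int|C_N|\,dq=\gamma .
\]
Thus $\bar q\in\mathcal Q$ and $M(\bar q)=M(q)+\gamma$. Maximality gives $\gamma=0$, so $\gamma^\pm=0$ almost surely.

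By Birkhoff's theorem, $D-(S_1\cup\dots\cup S_k)$ almost surely has a density $r_k$, the same in both directions. The $r_k$ decrease and their means tend to $0$, so $r_k\to0$ almost surely. Fix a point where all this holds. A clique in $\Z_\pm$ that meets every $S_i$ in a finite set has upper density at most $\gamma^\pm+r_k$ for each $k$, and so is not frequent. This proves (b).

By Birkhoff's theorem again, each $S_i$ is almost surely either empty or of positive density in both directions. Let $S_{i,k}$ be $S_i$ if both densities exist and are at least $1/k$, and empty otherwise. The renumbered list $(S_{i,k})$ satisfies (a) and (b).
\end{proof}

For a test pair $(K,\eps)$, define a graph $\Gamma(\omega)$ by joining $m<n$ when $\varphi_{m,n}K^\eps\subset K$. Its cliques are the sets $S$ for which $(K,\eps,S)$ is a trap, and $\Gamma(\theta_1\omega)=\sigma\Gamma(\omega)$. Since $K^\eps$ is open and $K$ is closed, adjacency can be tested on the selections of Proposition \ref{tools}(a). So $\Gamma$ is $\F$-measurable.

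Apply Lemma \ref{clique} to the law of $\Gamma$, and disintegrate $q$ into measures $\kappa_\Gamma$ on $\Sigma^{\mathbb N}$. On an invariant Borel null set of graphs, redefine $\kappa_\Gamma$ to be the point mass at $(\emptyset,\emptyset,\dots)$. We may then assume, for {\em every} $\Gamma$, that $\sigma_*\kappa_\Gamma=\kappa_{\sigma\Gamma}$ and that (a) holds $\kappa_\Gamma$-almost surely.

Let $\mu_\omega$ be the product of the measures $\kappa_{\Gamma(\omega)}$ over all test pairs. It is a measure on families $z=(S_i)_{i\in I}$, where $I$ is countable and each $i\in I$ carries a test pair $(K_i,\eps_i)$ and a number $\delta_i>0$. Let $\hat\Omega$ be the set of pairs $\hat\omega=(\omega,z)$ such that each $\tau_i=(K_i,\eps_i,S_i)$ is a trap satisfying the density alternative in (a). Put
\[
\hat\PP(d\omega,dz)=\mu_\omega(dz)\,\PP(d\omega),\qquad\hat\theta(\omega,z)=(\theta_1\omega,\sigma z).
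\]
This is a metric dynamical system with discrete time, and $\varphi$ at integer times is an RDS over it.

Write $\HH_i,A_i,B_i$ for the sets attached to $\tau_i$. Here and below, a trap with $S=\emptyset$ is assigned the sets of the trap $(\emptyset,1,\Z)$, which are empty. Each $A_i$ is a pathwise attractor and each $B_i$ is a pathwise basin. By Lemmas \ref{elem}(c) and \ref{clique}(b), for almost every $\hat\omega$ and {\em every} trap $\tau$,
\begin{equation}\label{sat}
\begin{aligned}
S^-\text{ frequent}&\ \Longrightarrow\ \HH_\tau=\HH_i\text{ and }A_\tau=A_i\text{ for some }i\in I,\\
S^+\text{ frequent}&\ \Longrightarrow\ B_\tau=B_i\text{ for some }i\in I.
\end{aligned}
\end{equation}

We call a trap $(K,\eps,S(\hat\omega))$ {\em stationary} if $K$ and $\eps$ are fixed, $S$ is measurable, and $S(\hat\theta^L\hat\omega)=\sigma^LS(\hat\omega)$ for some integer $L\ge1$. The $\tau_i$ are stationary. By Birkhoff's theorem for $\hat\theta^L$, such a set $S$ is almost surely either empty or of positive density in both directions.

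\begin{lemma}\label{compare}
For two stationary traps $\tau$ and $\tau'$, almost surely
\[
\HH_\tau\subset\HH_{\tau'}\iff A_\tau\subset A_{\tau'}\iff A_\tau\subset B_{\tau'}\iff B_\tau\subset B_{\tau'}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{elem}, the first condition implies the second, and each of the conditions implies the third. It remains to derive the first and the fourth from the third.

On the $\hat\theta^{LL'}$-invariant events where $S$ or $S'$ is empty, replace that trap by $(\emptyset,1,\Z)$. Call $(m,n)\in S\times S'$ a {\em link} if $m\le n$ and $\varphi_{m,n}K\subset(K')^{\eps'}$. Apply Poincar\'e's recurrence theorem for $\hat\theta^{LL'}$ to the countably many events ``$(m,n)$ is a link''. It shows that almost surely, if there is one link, then there are links arbitrarily far in the past and in the future.

Suppose $A_\tau\subset B_{\tau'}$. By Lemma \ref{elem}(a) and compactness, $\varphi_{m,0}K\subset\varphi_{0,n}^{-1}(K')^{\eps'}$ for some $m\in S^-$ and $n\in(S')^+$. So there is a link. The links in the far past give $\HH_\tau\subset\HH_{\tau'}$, by Lemma \ref{elem}(b). Those in the far future give $B_\tau\subset B_{\tau'}$.
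\end{proof}

Next we attach traps to a random pre-attractor $U$ with time $T$, attractor $A$ and basin $B$. Let $\HH^U$ be the set of histories with $x_n\in U_n$ for all $n\le0$. For a test pair $(K,\eps)$ and an integer $L\ge1$, let $G=G(K,\eps,L)$ be the measurable set of those $\omega$ for which
\begin{equation}\label{G}
T(\omega)\le L,\quad K^\eps\cap X_0\subset U_0,\quad\varphi_{-n,0}U_{-n}\subset K\text{ for all integers }n\ge L.
\end{equation}
Put $S_G(\omega)=\{n\in L\Z:\theta_n\omega\in G\}$.

\begin{lemma}\label{pre}
{\rm(a)} The countably many sets $G$ cover $\Omega$. Each $\tau=(K,\eps,S_G)$ is a stationary trap. If $S_G$ is unbounded in both directions, then $(\HH^U,A,B)=(\HH_\tau,A_\tau,B_\tau)$.

{\rm(b)} For almost every $\hat\omega$ there is $k\in I$ with $(\HH^U,A,B)=(\HH_k,A_k,B_k)$.

The same holds for pre-attractors of the discrete-time systems over $(\Omega,\theta_1)$ and over $(\hat\Omega,\hat\theta)$.
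\end{lemma}

\begin{proof}
Given $\omega$, the closure $D$ of $\bigcup_{t\ge T(\omega)}\varphi_{-t,0}U_{-t}$ is a compact subset of $U_0$. By (\ref{grid}), $\omega\in G([D]_\eta,\eta,L)$ for small $\eta$ and large $L$.

By (\ref{G}), for $m<n$ in $S_G$ and $t\in\T$ with $t\le m-L$, we have
\[
\varphi_{t,m}U_t\subset U_m,\qquad K^\eps\cap X_m\subset U_m,\qquad\varphi_{m,n}U_m\subset K .
\]
So $\tau$ is a trap, and it is clearly stationary. Suppose $S_G$ is unbounded in both directions. For $n\in S_G^-$, the compact set $\varphi_{n,0}K$ lies in $\varphi_{n,0}U_n$ and contains $\varphi_{t,0}U_t$ for all sufficiently negative $t$. Hence $A=A_\tau$. An orbit that enters $U$ is in $K$ at all late times of $S_G$, and $K\cap X_n\subset U_n$ for $n\in S_G$. Hence $B=B_\tau$. The last displayed inclusion gives $\HH^U\subset\HH_\tau$. A history in $\HH_\tau$ is in $U$ at arbitrarily negative times, and hence at all times. This proves (a).

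If $\omega\in G$, then $0\in S_G$, so almost surely $S_G$ has positive density in both directions. By (\ref{sat}), $\HH_\tau=\HH_k$ and $A_\tau=A_k$ for some $k$. Lemma \ref{compare}, applied to countably many pairs, gives $B_\tau=B_k$. The argument is the same for the two discrete-time systems.
\end{proof}

In the opposite direction, we obtain pre-attractors from monotone functions. Let $u:\Omega\times Y\to[0,1]$ be measurable in $\omega$, continuous in $y$, and nondecreasing along every orbit in $X$. Let $u^\infty(\omega,x)$ be its limit along the forward orbit of $x$. For $0<c<1$ put
\[
O(\omega)=\{x\in X(\omega):u(\omega,x)>c\},\qquad C(\omega)=\{x\in X(\omega):u(\omega,x)\ge c\}.
\]
Let $\Omega_{u,c}$ be the set of $\omega$ such that $\varphi_{m,n}C_m\subset O_n$ for pairs of integers $m<n$ with $n$ arbitrarily negative. Define $U^{u,c}$ to be $O$ on $\Omega_{u,c}$ and empty elsewhere.

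\begin{lemma}\label{level}
The set $\Omega_{u,c}$ is invariant under all $\theta_t$, and it contains almost every $\omega$ with $c\notin u^\infty(\omega,X(\omega))$. The set $U^{u,c}$ is a forward invariant random pre-attractor with an integer-valued time $T$. On $\Omega_{u,c}$ its basin is $\{u^\infty>c\}$, and every point of its attractor has a history along which $u\ge c$.
\end{lemma}

\begin{proof}
Both $O$ and $C$ are forward invariant. So an inclusion $\varphi_{s,t}C_s\subset O_t$ persists when $s$ is decreased or $t$ is increased in $\T$. This proves the invariance of $\Omega_{u,c}$.

On $\Omega_{u,c}$ let $T$ be the least integer $n\ge1$ with $\varphi_{-n,0}C_{-n}\subset O_0$, and elsewhere let $T=1$. On $\Omega_{u,c}$, the sets $\varphi_{-t,0}O_{-t}$ with $t\ge T$ lie in the compact subset $\varphi_{-T,0}C_{-T}$ of $O_0$. Thus $U^{u,c}$ is a pre-attractor, and its basin is as stated. Its attractor lies in $\bigcap_n\varphi_{-n,0}C_{-n}$, and a diagonal limit gives the required history.

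If $c\notin u^\infty(\omega,X(\omega))$, then $u^\infty>c$ on $C_0$. So the increasing open sets $\varphi_{0,n}^{-1}O_n$ cover $C_0$, and $\varphi_{0,n}C_0\subset O_n$ for some $n\ge1$. By Poincar\'e's recurrence theorem, almost every such $\omega$ belongs to $\Omega_{u,c}$.
\end{proof}

For $i\in I$ put $g_i(y)=\max\{0,1-d(y,K_i)/\eps_i\}$ and
\[
v_i(\omega,z,y)=g_i(\varphi(n_i,\omega)y),\qquad n_i=\min S_i^+,
\]
with $v_i=0$ if $S_i^+$ is empty. Consider an orbit in $X$ over $\hat\Omega$. If $g_i$ is positive at one time of $S_i$, it equals $1$ at all later times of $S_i$. Hence $v_i$ is nondecreasing along orbits, and by Lemma \ref{elem}
\begin{equation}\label{vlim}
\lim_{n\to\infty}v_i(\hat\theta^n\hat\omega,\varphi_{0,n}x)={\bf1}_{B_i}(x),\qquad
\lim_{n\to-\infty}v_i(\hat\theta^n\hat\omega,x_n)={\bf1}_{\HH_i}(\underline x).
\end{equation}

\begin{lemma}\label{meet}
Almost surely, for all $i,j\in I$ there is $k\in I$ with $\HH_k=\HH_i\cap\HH_j$ and $B_k=B_i\cap B_j$.
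\end{lemma}

\begin{proof}
Apply Lemma \ref{level} over $\hat\Omega$ with $u=\min\{v_i,v_j\}$ and $c=1/2$. By (\ref{vlim}), the resulting pre-attractor $U$ almost surely has basin $B_i\cap B_j$ and satisfies $\HH^U=\HH_i\cap\HH_j$. Now use Lemma \ref{pre}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
By Fubini's theorem, for almost every $\omega$ there is a $z$ such that (\ref{sat}), Lemma \ref{meet}, and Lemma \ref{compare} for all pairs $\tau_i,\tau_j$ hold at $(\omega,z)$. Fix such a point.

The pathwise attractors are exactly the $A_i$, and the pathwise basins are exactly the $B_i$. By Lemma \ref{compare}, $B_i$ is the smallest basin containing $A_i$, and $A_i\subset A_j$ if and only if $B_i\subset B_j$. This proves (i).

By Lemma \ref{J} and (\ref{sat}),
\[
J^+(x)=\bigcap\{B_i:x\in B_i\},\qquad J^-(\underline x)=\bigcap\{A_i:\underline x\in\HH_i\}.
\]
Neither family is empty, because $(Y,1,\Z)$ is a trap.

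Suppose $x$ lies in no set $B_i-A_i$, and let $I_x=\{i:x\in B_i\}$. For $i_1,\dots,i_r\in I_x$, Lemma \ref{meet} gives $k$ with $B_k=\bigcap_lB_{i_l}$ and $\HH_k=\bigcap_l\HH_{i_l}$. Then $x\in B_k$, so $x\in A_k$, so $x$ has a history in $\HH_k$. By compactness, $x$ has a history $\underline x$ that lies in $\HH_i$ for all $i\in I_x$. Then
\[
J^-(\underline x)\subset\bigcap_{i\in I_x}A_i\subset\bigcap_{i\in I_x}B_i=J^+(x),
\]
and $x\in\PR(\omega)$.

Conversely, suppose $J^-(\underline x)\subset J^+(x)$ and $x\in B_j$. Then $J^-(\underline x)$ lies in the open set $B_j$. By compactness, $A_{i_1}\cap\dots\cap A_{i_r}\subset B_j$ for finitely many indices with $\underline x\in\HH_{i_l}$. Take $k$ with $\HH_k=\bigcap_l\HH_{i_l}$. Then $x\in A_k\subset\bigcap_lA_{i_l}\subset B_j$, and Lemma \ref{compare} gives $x\in A_j$. This proves (\ref{path}).
\end{proof}

We now return to $\Omega$ and to the time set $\T$. Let $\lambda$ be Lebesgue measure on $[0,1)$ if $\T=\R$, and the unit mass at $0$ if $\T=\Z$. Fix $i\in I$ and put
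\[
w(\omega,y)=\int v_i(\omega,z,y)\,\mu_\omega(dz),\qquad
u_i(\omega,y)=\int w(\theta_s\omega,\varphi(s,\omega)y)\,\lambda(ds).
\]
These functions are $\F\otimes\mathcal B(Y)$-measurable and continuous in $y$. Since $\sigma_*\mu_\omega=\mu_{\theta_1\omega}$ for every $\omega$, along any orbit $(x_t)$ in $X$ the function $f(t)=w(\theta_t\omega,x_t)$ satisfies $f(t+1)\ge f(t)$. Now $u_i(\theta_t\omega,x_t)$ equals $f(t)$ if $\T=\Z$, and $\int_t^{t+1}f$ if $\T=\R$. In both cases $u_i$ is nondecreasing along every orbit in $X$.

For fixed $\omega$, let $\zeta=(s,z)$ range over the pairs with $s\in[0,1)\cap\T$ and $(\theta_s\omega,z)\in\hat\Omega$. Give these pairs the law $\nu_\omega(ds,dz)=\mu_{\theta_s\omega}(dz)\lambda(ds)$. Put
\[
B^\zeta=\varphi_{0,s}^{-1}B_i(\theta_s\omega,z).
\]
Let $\mathcal E^\zeta$ be the set of entire orbits $(x_t)_{t\in\T}$ in $X$ over $\omega$ such that $(x_{s+n})_{n\le0}\in\HH_i(\theta_s\omega,z)$. Such an orbit has $x_0\in B^\zeta$, because $A_i\subset B_i$. By (\ref{vlim}) and bounded convergence, for every $x\in X_0$ and every entire orbit $(x_t)$,
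\begin{equation}\label{ulim}
\begin{aligned}
u_i^\infty(\omega,x)&=\nu_\omega\{\zeta:x\in B^\zeta\},\\
\lim_{n\to-\infty}u_i(\theta_n\omega,x_n)&=\nu_\omega\{\zeta:(x_t)\in\mathcal E^\zeta\}.
\end{aligned}
\end{equation}
To use Lemma \ref{level} we need gaps in the range of $u_i^\infty$. The lower bound on densities provides them.

\begin{lemma}\label{finite}
For almost every $\omega$, the map $\zeta\mapsto(B^\zeta,\mathcal E^\zeta)$ takes finitely many values, and its fibres are measurable.
\end{lemma}

\begin{proof}
Let $m_h(\omega)$ be the supremum of $d(\varphi(s,\omega)x,\varphi(s',\omega)x)$ over $x\in X(\omega)$ and $s,s'\in[0,1]\cap\T$ with $|s-s'|\le h$. By uniform continuity, $m_h\downarrow0$ as $h\downarrow0$. So by Birkhoff's theorem, for almost every $\omega$ there is an integer $k$ such that
\[
Q=\{n\in\Z:m_{1/k}(\theta_n\omega)\ge\eps_i\}
\]
has density less than $\delta_i/2$ in both directions.

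Take $\zeta=(s,z)$ and $\zeta'=(s',z')$ with $|s-s'|\le1/k$. Let $S$ and $S'$ be the $i$-th coordinates of $z$ and $z'$. For $n\notin Q$ and an orbit defined from time $n$ on, $x_{s+n}\in K_i$ implies $x_{s'+n}\in K_i^{\eps_i}$. The same holds with $s$ and $s'$ exchanged. By Lemma \ref{elem}, it follows that $B^\zeta=B^{\zeta'}$ if $(S\cap S')-Q$ is unbounded above, and that $\mathcal E^\zeta=\mathcal E^{\zeta'}$ if it is unbounded below.

If $S$ is nonempty, then $S-Q$ has lower density at least $\delta_i/2$ in each direction. At most $2/\delta_i$ such sets can have pairwise finite intersections in a given direction. Cutting $[0,1)$ into $k$ intervals, we see that each of $B^\zeta$ and $\mathcal E^\zeta$ takes at most $1+2k/\delta_i$ values.

Finitely many points and orbits suffice to tell these values apart, and the sets of $\zeta$ in (\ref{ulim}) are measurable. So the fibres are measurable.
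\end{proof}

Let $U^{(1)},U^{(2)},\dots$ list the pre-attractor $X$, with $T=1$, and the pre-attractors $U^{u_i,c}$ for $i\in I$ and rational $c\in(0,1)$. Let $A^{(n)}$ and $B^{(n)}$ be their attractors and basins. By forward invariance these can be computed with integer times, so they have measurable graphs. Let $\Delta(\omega)$ be the right side of (\ref{causal}).

\begin{lemma}\label{descent}
For every $i\in I$ and almost every $(\omega,z)$, we have $(B_i-A_i)(\omega,z)\subset\Delta(\omega)$.
\end{lemma}

\begin{proof}
Fix $\omega$ outside the null set of Lemma \ref{finite}, and outside those of Lemma \ref{level} for $u_i$ and all rational $c$. By (\ref{ulim}), the set $u_i^\infty(\omega,X(\omega))$ is finite. For $\nu_\omega$-almost every $\zeta=(s,z)$, the fibre through $\zeta$ in Lemma \ref{finite} has measure $\alpha>0$. We show that the inclusion holds at $(\theta_s\omega,z)$ for each such $\zeta$.

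Let $x\in(B_i-A_i)(\theta_s\omega,z)$. If $x$ has no history, it lies outside the attractor of the pre-attractor $X$, and so $x\in\Delta(\theta_s\omega)$.

Otherwise put $b=u_i^\infty(\theta_s\omega,x)$. Any history of $x$ extends to an entire orbit $(x_t)$ over $\omega$ with $x_s=x$. This orbit satisfies $x_0\in B^\zeta$ and $(x_t)\notin\mathcal E^\zeta$. The same is then true for all $\zeta'$ in the fibre through $\zeta$. For every other $\zeta'$, $(x_t)\in\mathcal E^{\zeta'}$ implies $x_0\in B^{\zeta'}$. By (\ref{ulim}), $b\ge\alpha$, and the limit of $u_i$ along {\em every} history of $x$ is at most $b-\alpha$.

Choose a rational $c\in(b-\alpha,b)$ outside $u_i^\infty(\omega,X(\omega))$. Then $\omega\in\Omega_{u_i,c}$, and hence $\theta_s\omega\in\Omega_{u_i,c}$. By Lemma \ref{level}, $x$ is in the basin of $U^{u_i,c}$ but not in its attractor. So again $x\in\Delta(\theta_s\omega)$.

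The subset of $\hat\Omega$ on which the inclusion fails is measurable for the completion of $\hat\PP$, by the projection theorem. Let $M$ be any product measurable subset of it. Since $\theta_s$ preserves $\PP$, Fubini's theorem gives
\[
\hat\PP(M)=\int\nu_\omega\{(s,z):(\theta_s\omega,z)\in M\}\,\PP(d\omega)=0 .
\]
\end{proof}

Global random attractors are known to depend only on the past \cite{CF}, because they attract deterministic sets. A local attractor is defined by a random neighbourhood that may anticipate the future, so a different argument is needed. Put $\mathcal G=\F^-\vee\F^+$. By the cocycle property, $\mathcal G$ is generated by the variables defining $\F^\pm$, taken for all $s\le t$, together with the null sets. It is therefore invariant under $\theta$.

\begin{lemma}\label{past}
Let $U$ be a random pre-attractor whose graph is in $\mathcal G\otimes\mathcal B(Y)$ and whose time $T$ is $\mathcal G$-measurable. Then $A$ is $\F^-$-measurable and $X-B$ is $\F^+$-measurable. This applies to every $U^{(n)}$.
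\end{lemma}

\begin{proof}
Each set $G$ in (\ref{G}) belongs to $\mathcal G$. Put
\[
\rho(\omega)=\lim_{N\to\infty}\frac1N\sum_{n=1}^N{\bf1}_G(\theta_{-nL}\omega).
\]
By Lemma \ref{pre}(a), where $\rho>0$ the compact sets $\varphi_{m,0}K$, $m\in S_G^-$, almost surely decrease to $A(\omega)$. So for $y\in Y$, almost surely
\[
\rho(\omega)\,d(y,A(\omega))=\lim_{N\to\infty}\frac1N\sum_{n=1}^N{\bf1}_G(\theta_{-nL}\omega)\,d(y,\varphi_{-nL,0}K).
\]
The $\sigma$-algebras $\theta_k^{-1}\F^-$ increase with $k$ and generate $\mathcal G$. Given $\eta>0$, choose $k$ and $G'\in\theta_k^{-1}\F^-$ with $\PP(G\triangle G')<\eta$. In the two formulas above, replace $G$ by $G'$ and the limits by upper limits. All terms with $nL\ge k$ are now $\F^-$-measurable, and hence so are the upper limits. By Birkhoff's theorem for $G\triangle G'$, they differ from the original limits by less than $\eta$ in $L^1$.

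It follows that $\rho$ and $\rho\,d(y,A)$ are $\F^-$-measurable. Since $\rho>0$ almost everywhere on $G$, and the sets $G$ cover $\Omega$, the function $d(y,A)$ is $\F^-$-measurable.

For the basin, the compact sets $X_0-\varphi_{0,n}^{-1}K^\eps$, $n\in S_G^+$, are $\F^+$-measurable for each fixed $n$ and decrease to $X_0-B(\omega)$. The same argument applies with forward averages and $G'\in\theta_{-k}^{-1}\F^+$.

Finally, $\mu_\omega$ is a Borel function of the graphs $\Gamma(\omega)$, which are $\mathcal G$-measurable. So $w(\theta_s\omega,\varphi(s,\omega)y)$ is $\mathcal G$-measurable for fixed $s$ and $y$. By Fubini's theorem, $u_i(\cdot,y)$ is orthogonal to $L^2(\mathcal G)^\perp$, and so it is $\mathcal G$-measurable. By the projection theorem, $\Omega_{u_i,c}$ and the time $T$ of Lemma \ref{level} are $\mathcal G$-measurable too. Thus every $U^{(n)}$ satisfies the hypothesis.
\end{proof}

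\begin{proof}[Proof of Theorem \ref{main}(iii)]
The first assertion follows from Lemma \ref{pre}(b), since $B(A_k)=B_k$. Together with (ii), it gives $\Delta\subset X-\PR$ almost surely. Lemma \ref{descent} and (ii) give the reverse inclusion. Lemma \ref{past} gives the measurability.
\end{proof}

The next argument follows the scheme of \cite[Section 3]{Liu1}.

\begin{proof}[Proof of Theorem \ref{main}(iv)]
By (\ref{causal}), $\PR$ agrees almost surely with a random compact set.

Suppose that $\xi\notin\PR$ on a subset of $E$ of positive measure. By (\ref{causal}) and forward invariance, we can find one $U=U^{(n)}$, with integer time $T_0$, an integer $k\ge1$, a number $\eta>0$ and a set $F\subset E$ of positive measure on which
\[
\varphi_{0,k}\xi(\omega)\in U_k,\qquad d(\xi(\omega),\varphi_{-k,0}U_{-k})\ge\eta .
\]
Put $T=2k+T_0$. Let $\eps(\omega)>0$ be the smaller of $\eta$ and the distance between $\varphi_{-T_0,0}U_{-T_0}$ and $X_0-U_0$, this distance being $1$ if either set is empty.

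Consider a random $\eps$-$T$-chain that starts at $(\omega',\xi(\omega'))$ with $\omega'\in F$. Suppose the orbit of $y_{j-1}$ is in $U$ from time $t_{j-1}+k$ on, which is true for $j=1$. Then it is in $U$ at time $t_j-T_0(\theta_{t_j}\omega)$, so $y_j\in U_{t_j}$ by the choice of $\eps$. By induction the supposition holds for every $j$. In particular the last orbit segment is in $U$ at time $-k$. So the chain ends at distance less than $\eta$ from $\varphi_{-k,0}U_{-k}$, and it cannot end at $(\omega,\xi(\omega))$ with $\omega\in F$. Thus $\xi$ is not random chain recurrent on $E$.

Conversely, suppose $\xi\in\PR$ almost everywhere on $E$, and let $F\subset E$, $\eps$ and $T$ be given. Let $W(\omega)$ be the set of end points over $\omega$ of those random $\eps$-$T$-chains with integer times that start at some $(\omega',\xi(\omega'))$ with $\omega'\in F$. This set is relatively open. Its graph is measurable, because the intermediate points of a chain can be taken from the selections of Proposition \ref{tools}(a). It contains every point of $X_0$ at distance less than $\eps(\omega)$ from a point of $\bigcup_{n\ge T(\omega)}\varphi_{-n,0}W_{-n}$. So $W$ is a pre-attractor over $(\Omega,\theta_1)$.

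By recurrence, almost surely $T(\theta_n\omega)\le n$ for some $n\ge1$. If also $\omega\in F$, then $\varphi_{0,n}\xi(\omega)\in W_n$, so $\xi(\omega)$ is in the basin of $W$. By Lemma \ref{pre}(b) and (ii), for almost every $\omega\in F$ the point $\xi(\omega)$ is in the attractor of $W$, and hence in $W(\omega)$. This gives the required chain.
\end{proof}

The last step combines Conley's use of a countable basis with recurrence.

\begin{proof}[Proof of Theorem \ref{main}(v)]
For each random local attractor choose a pre-attractor, and a label $(K,\eps,L)$ whose set $G$ has positive measure. Suppose that $A$ and $A'$ have the same label and that $\PP(G\cap G')>0$. For almost every $\omega\in G\cap G'$, the set $S_G\cap S_{G'}$ is unbounded in both directions. Then $A(\omega)=A'(\omega)$, by Lemmas \ref{pre}(a) and \ref{elem}(c). The event $\{A=A'\}$ is forward invariant under $\theta$, so by ergodicity it has full measure.

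Hence distinct attractors with the same label have essentially disjoint sets $G$ of positive measure, and there can be only countably many of these. There are also only countably many labels.
\end{proof}

\section{Three examples}

The first example is a random counterpart of Selgrade's theorem \cite{Sel}. Morse decompositions by weak attractors go back to \cite{CDS,Och}, and a projectivized linear RDS has a finest one \cite{ACR}. For the attractors of \cite{Liu1}, Theorem \ref{main} gives the complete list.

\begin{example}\label{osel}\rm
Let $\theta$ be ergodic, and let $\Phi$ be an invertible linear RDS on $\R^D$ such that $\sup_{0\le t\le1}\log^+\|\Phi(t,\cdot)^{\pm1}\|$ is integrable. We use the multiplicative ergodic theorem in the following form \cite[Sections 3.4 and 4.3]{Ar}. On an invariant set of full measure there is an invariant measurable splitting $E_1(\omega)\oplus\dots\oplus E_p(\omega)$, and the nonzero vectors of $E_j$ have Lyapunov exponent $\chi_j$, where $\chi_1>\dots>\chi_p$. For each $\kappa>0$ there is a random inner product in which the $E_j$ are orthogonal and $\Phi(t,\omega)$, $t\ge0$, multiplies lengths in $E_j$ by factors between $e^{(\chi_j-\kappa)t}$ and $e^{(\chi_j+\kappa)t}$.

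Write ${\bf P}E$ for the set of lines in a subspace $E$, and let $\varphi$ be the induced RDS on $X={\bf P}\R^D$. We claim that {\em the random local attractors are exactly the sets ${\bf P}(E_1\oplus\dots\oplus E_j)$, $0\le j\le p$, and almost surely}
\[
\CR_\varphi(\omega)={\bf P}E_1(\omega)\cup\dots\cup{\bf P}E_p(\omega).
\]

Put $F_j=E_1\oplus\dots\oplus E_j$ and $F'_j=E_{j+1}\oplus\dots\oplus E_p$, and take $\kappa$ small. In the random norm, the ratio of the $F'_j$-component of a vector to its $F_j$-component decays at a uniform exponential rate. So the lines with ratio less than $1$ form a pre-attractor, with attractor ${\bf P}F_j$ and basin $X-{\bf P}F'_j$. This half of the claim is the usual cone argument.

To exclude other attractors we accumulate small perturbations, in the spirit of Millionshchikov's method \cite{Mil}. Fix $\omega$ and two independent vectors $x,y$ whose forward exponents satisfy $\chi(y)\ge\chi(x)$. We show that $\R y\in J^+(\R x)$.

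Put $x_n=\Phi(n,\omega)x$ and $y_n=\Phi(n,\omega)y$. In the plane they span, take an orthonormal basis $e_n=y_n/|y_n|$, $e'_n$. Parametrize the lines of this plane other than $\R y_n$ by $r\mapsto\R(re_n+e'_n)$. In these coordinates the maps $\varphi_{m,n}$ are affine. The slope of $\varphi_{0,n}$ has modulus
\[
a_n=C\,\frac{|y_n|^2}{|x_n\wedge y_n|}\ge C\,\frac{|y_n|}{|x_n|},
\]
with $C>0$ independent of $n$. Hence $\liminf n^{-1}\log a_n\ge0$.

Let $S\subset\Z_+$ be frequent and $\eps>0$. For small $\eta>0$, the map $r\mapsto(1+\eta)r$ moves every line by less than $\eps$. The first jump of an $(S,\eps)$-chain from $\R x$ can reach an interval of values of $r$. Apply this dilation at each later time of $S$. Just before the jump at a later time $n\in S$, we have reached an interval of length at least $C'a_n(1+\eta)^{|S\cap[1,n]|}$, with $C'>0$. These lengths are unbounded, since $S$ is frequent. So one of the intervals contains a line within $\eps$ of $\R y_n$, and a last jump reaches $\R y_n$.

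By Lemma \ref{J}, every nonempty pathwise basin is therefore of the form $\{\chi\ge\chi_j\}=X-{\bf P}F'_j$. By parts (i) and (iii) of the theorem, the pathwise attractors are exactly the sets ${\bf P}F_j$. For a random local attractor the index $j$ is invariant, and hence constant. By (ii) and (iv),
\[
\CR_\varphi=\bigcap_j({\bf P}F_j\cup{\bf P}F'_j)=\bigcup_j{\bf P}E_j .
\]
\end{example}

The second example shows that positive upper density cannot be weakened to any sublinear rate.

\begin{example}\rm
Let $b_N=o(N)$ be given. Put $p_0=1$, and choose positive multiples $q_k$ of $4$ so large that $p_k=p_{k-1}q_k$ satisfies $b_{p_k}\le q_k/4$. Let $\Omega=\prod_{k\ge1}\{0,\dots,q_k-1\}$ with the uniform product measure, and let $\theta_1$ add $1$ with carry. This odometer is ergodic. Discard the orbit of $0$, and let
\[
\beta(n,\omega)=\sum_k\big((\theta_n\omega)_k-\omega_k\big)
\]
be the change in the digit sum. Then $\beta(1,\omega)=1-\sum(q_k-1)$, where the sum is over those $k$ for which the first $k$ digits are all maximal. Since $\sum_k(q_k-1)/p_k=1$, this variable is integrable with mean $0$.

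The cocycle ${\rm diag}(e^{\beta},1)$ therefore has a single Lyapunov exponent. It acts on the projective line $X=\R\cup\{\infty\}$ by $r\mapsto e^\beta r$, and $\CR_\varphi=X$ by Example \ref{osel}.

Starting from $\omega$, raise the first digit one unit at a time until it is maximal, then do the same with the second digit, and so on. Also lower the digits of $\omega$ to zero in the same order. Let $S$ consist of $0$ and the times at which the orbit of $\omega$ passes through the points so obtained. Then $\beta(\cdot,\omega)$ grows by $1$ from each element of $S$ to the next. So $\tau=(\{|r|\ge2\},\eps,S)$ is a trap for small $\eps$, with $A_\tau=\{\infty\}$ and $B_\tau=X-\{0\}$.

Almost surely $q_k/4\le\omega_k<3q_k/4$ for infinitely many $k$. For these $k$, both $S\cap[0,p_k]$ and $S\cap[-p_k,0]$ have at least $q_k/4\ge b_{p_k}$ elements. Nevertheless the nonempty set $B_\tau-A_\tau$ consists of chain recurrent points.
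\end{example}

For a deterministic system, the restriction to the chain recurrent set is again chain recurrent \cite{Con}. The pathwise criterion shows that this fails for random maps, even with independent noise.

\begin{example}\label{restr}\rm
Let $X=[0,1]\cup\{y_k:k\ge1\}$, where $y_k=1+1/k$. Let $f_k$ be the continuous map that equals $\sqrt x$ on $[0,1]$, sends $y_k$ to $0$, and fixes every other $y_l$. Choose the maps independently from a law that gives each $f_k$ positive probability. Almost surely each $f_k$ occurs infinitely often in both time directions. So the points that have a history are exactly those of $[0,1]$.

Let $x\in[0,1]$. An $(S,\eps)$-chain from $x$ can leave $0$ if necessary, approach $1$, and then join any orbit that tends to $1$. It can also jump from near $1$ to some $y_k$ and wait until it is sent to $0$, where all the remaining orbits end. Thus $J^+(x)=X$, and $\CR_\varphi=[0,1]$.

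The restriction of $\varphi$ to $[0,1]$, however, is the map $\sqrt x$, whose chain recurrent set is $\{0,1\}$.
\end{example}

\section{Some discussions}

A pathwise attractor is built from the past of a realization and a pathwise basin from its future. Separate notions for the past and the future are familiar in nonautonomous dynamics; see Rasmussen \cite{Ras}. For an arbitrary sequence of maps the two families are unrelated, and it is stationarity that matches them in Theorem \ref{main}(i). If $X$ is deterministic and $\varphi$ has independent increments, then $\F^-$ and $\F^+$ are independent. In that case the whole sequence of attractors in (\ref{causal}) is independent of the whole sequence of basins.

A pathwise attractor need not be a value of a random local attractor over the given base. For the deterministic map that exchanges two points, each point is a pathwise attractor. This is why we pass to $\hat\Omega$. Lemma \ref{descent} shows that the additional attractors produce no additional connecting orbits.

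Part (v) is stronger than the existence of a countable subfamily as in \cite{Liu2}, since it counts all attractors. It needs ergodicity, because attractors can be patched along invariant subsets of $\Omega$. For $\theta_t={\rm id}$ on $[0,1]$ this gives uncountably many.

Compactness of $X(\omega)$ is also needed for (i) and (v): under the identity map of a countably infinite discrete space, every subset is an attractor. We therefore make no claim about the noncompact phase spaces of \cite{CD,Liu2,Liu3}. The theorem does apply to the restriction of such a system to its global random attractor. By Example \ref{restr}, the chain recurrent set of this restriction can be smaller than that of the full system.

Finally, our random attractors are the pull-back local attractors of \cite{Liu1}. The weak attractors of \cite{CDS,Och} attract only in probability, and Lemma \ref{pre} does not apply to them. We do not know whether they have a comparable pathwise description.

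\end{document}
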